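\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\HV}{\mathcal{H}_{\mathrm V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf Grassmann graphs, two projections,\\ and the confluent Cherednik algebra $\HV$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

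\begin{abstract}
A vertex $x$ and a Delsarte clique $C\ni x$ of the Grassmann graph $J_q(N,D)$ determine a $2D$-dimensional module $\W$ for a generalized Terwilliger algebra.
J.-H.~Lee proved that the confluent Cherednik algebra $\HV$ acts irreducibly on $\W$, related the two actions, and deduced recurrence and orthogonality relations for the non-symmetric dual $q$-Hahn polynomials.
We give a short proof of these results.
It starts from the two projections of $\W$ that average over the stabilizers of $x$ and of $C$.
It uses no Leonard systems, and it requires neither the matrix of the adjacency operator on $\W$ nor the computation of eigenvectors.
\end{abstract}

\section{Introduction}

This paper concerns the connection between $Q$-polynomial distance-regular graphs and double affine Hecke algebras (DAHAs) of rank one.
The connection was found by Lee \cite{Lee13}.
To a Delsarte clique $C$ and a vertex $x\in C$ in a graph of $q$-Racah type he attached an algebra $\mathbf T$ and a $\mathbf T$-module $\W$, and he made the DAHA of type $(C_1^\vee,C_1)$ act on $\W$.
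In \cite{Lee17} he obtained non-symmetric $q$-Racah polynomials from this action.
Lee and Tanaka \cite{LT} developed the corresponding theory for the dual polar graphs, and their module was recently placed in a family of nil-DAHA modules by Park, Lee and Baek \cite{PLB}.
The Grassmann graphs were treated by Lee in \cite{Lee20}.

Our aim is a simpler proof of the four main theorems of \cite{Lee20}, numbered 7.8, 7.10, 9.2 and 9.9 in the arXiv version.
The first two concern an irreducible action on $\W$ of Mazzocco's algebra $\HV$ \cite{Maz}.
They express the generators of $\mathbf T$, and two orthogonal projections $\pi$, $\widetilde\pi$ of $\W$, through elements of $\HV$; cf.\ Theorems \ref{thm:1} and \ref{thm:2}.
The other two are the recurrence and orthogonality relations of the non-symmetric dual $q$-Hahn polynomials $\ell_i^\pm$; cf.\ Theorems \ref{thm:3} and \ref{thm:4}.
We prove all four under the same hypotheses and with the same explicit constants.
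The only results we import are textbook facts on Grassmann graphs, listed in Section \ref{sec:prelim}, and the classical three-term recurrence \eqref{eq:3term}.

The original proof is the only one we know.
It computes the intersection numbers of $C$ and the five-term action of the adjacency matrix $A$ on $\W$, and it constructs four Leonard systems, drawing on \cite{Lee13}.
It then displays matrices for the generators of $\HV$ and compares $A$ entry by entry with an element $\cX+\cX^{-1}$ of $\HV$.
For the orthogonality relations it passes to a second basis of $\W$, diagonalizes $\cX$, and evaluates the inner products of the eigenvectors.
We begin instead with $\pi$ and $\widetilde\pi$, each of which is found by one elementary count.
Four observations then replace those computations.
\begin{itemize}
\item[(i)] The relations of $\HV$ reduce to two identities that are linear in the projections.
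\item[(ii)] Both $A$ and $\cX+\cX^{-1}$ commute with the projections, so it suffices to compare them on the single vector $\hat x$.
\item[(iii)] The formulas for the projections make sense for all indices $i\ge0$. This gives the recurrence relations with no boundary cases.
\item[(iv)] The operator $\cX$ is self-adjoint for the inner product twisted by $1+(q^D-1)\pi$. This gives the orthogonality weights from the eigenvalue multiplicities of the graph.
\end{itemize}

The statements and the objects in them are Lee's, and several of our tools also have precedents.
The link between projections and Hecke generators appears as a conclusion in \cite{Lee13,LT,Lee20}; we use it as the definition.
Observation (ii) is a form of the classical fact that $(\pi-\widetilde\pi)^2$ commutes with $\pi$ and $\widetilde\pi$; cf.\ \cite{ASS}.
Our two counts are the parameters of a geometric distance-regular graph in the sense of \cite{BHK}; see \cite{LPS} for a related bidiagonal factorization.
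Recurrences for Laurent polynomials given by a product of two block diagonal matrices are familiar from \cite{CMV}, and were tied to the DAHA in \cite{TVZ}.
Viewing a finite-dimensional DAHA module as a quotient of a polynomial module is standard; cf.\ \cite{OS}.
The splitting of Laurent polynomials used in Lemma \ref{lem:sym} is taken from \cite[Section 4]{KB}; see also \cite{NS}.

Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:W} computes the two projections.
Section \ref{sec:HV} constructs the action of $\HV$.
Section \ref{sec:poly} matches the polynomials $\ell^\pm_i$ with a basis of $\W$, and Section \ref{sec:rel} derives their recurrence and orthogonality relations.

The following notation is in force throughout.
We fix a prime power $q$ and integers $N\ge 2D$, $D\ge3$, and we put
\[
 n=N-D+1,\qquad \tau=-q^{-(N+1)/2},\qquad
 \alpha_i=q^D-q^i,\qquad \beta_i=q^n-q^i,\qquad \gamma_i=q^i-1 .
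\]
Thus $\tau^2q^{D+n}=1$, $\alpha_i+\gamma_i=\gamma_D$ and $\beta_i+\gamma_i=\gamma_n$.
We write $(r;q)_i=\prod_{h=0}^{i-1}(1-rq^h)$, and $\gauss{N}{j}$ for the Gaussian binomial coefficient, with $\gauss{N}{-1}=0$.
For a finite set $X$, the space $\mathbb C^X$ carries the standard Hermitian inner product, and $\hat Y$ is the characteristic vector of a subset or element $Y$.
We call $f\in\mathbb C[\zeta,\zeta^{-1}]$ \emph{symmetric} when $f(\zeta)=f(\zeta^{-1})$, that is, when $f$ is a polynomial in $\zeta+\zeta^{-1}$.

\section{Preliminaries: Grassmann graphs}\label{sec:prelim}

This section lists the standard facts that we use; see \cite[Sections 8.4, 9.3]{BCN}.
Let $X$ be the set of $D$-dimensional subspaces of $V=\mathbb F_q^N$.
The Grassmann graph $\Gamma=J_q(N,D)$ is the graph on $X$ with distance function
\[
 \partial(y,z)=D-\dim(y\cap z)=\dim(y+z)-D .
\]
The group $GL(V)$ acts on it vertex-transitively.
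Let $A$ be the adjacency matrix and let $M=\mathbb C[A]$. The algebra $M$ contains the all-ones matrix.
The eigenvalues of $A$ are
\begin{equation}\label{eq:theta}
 \theta_j=a+\tau b\,(\tau q^j+\tau^{-1}q^{-j}),\quad 0\le j\le D,\qquad
 a=\frac{q-1-q^n-q^{D+1}}{(q-1)^2},\quad b=\frac{q^{N+1}}{(q-1)^2},
\end{equation}
and $\theta_j$ has multiplicity $\gauss Nj-\gauss N{j-1}$.
Let $E_j$ be the spectral projection of $A$ for $\theta_j$.
Its diagonal is constant, so for every vertex $x$,
\begin{equation}\label{eq:m}
 \lVert E_j\hat x\rVert^2=m_j:=\left(\gauss Nj-\gauss N{j-1}\right)\Big/\gauss ND .
\end{equation}
The $(y,z)$-entry of $|X|E_1$ is $a^*+b^*q^{-\partial(y,z)}$, where
\[
 a^*=\frac{(q^N-q)(2-q^D-q^{N-D})}{\gamma_1\gamma_D\gamma_{N-D}},\qquad
 b^*=\frac{(q^N-q)(q^N-1)}{\gamma_1\gamma_D\gamma_{N-D}} .
\]

A clique has at most $1-\theta_0/\theta_D=\gauss n1$ vertices, and it is a \emph{Delsarte clique} when equality holds.
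A maximal clique consists either of the vertices containing a given $(D-1)$-space, or of the vertices inside a given $(D+1)$-space.
The second kind has $\gauss n1$ vertices only if $N=2D$, and then taking orthogonal complements is an automorphism of $\Gamma$ that exchanges the two kinds.
We fix a Delsarte clique $C$ and a vertex $x\in C$, and we may therefore assume that
\[
 C=\{z\in X: z\supset H\},\qquad H\subset x,\qquad \dim H=D-1 .
\]

\begin{definition}[cf.\ {\cite[Definition 4.1]{Lee20}}]
The \emph{generalized Terwilliger algebra} $\mathbf T=\mathbf T(x,C)$ is the matrix algebra generated by $A$ and the two dual adjacency matrices
\[
 A^*=|X|\operatorname{diag}(E_1\hat x),\qquad \widetilde A^*=\frac{|X|}{|C|}\operatorname{diag}(E_1\hat C).
\]
\end{definition}

\section{The primary $\mathbf T$-module $\W$}\label{sec:W}

In this section we introduce $\W$ and compute its two projections.
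Let $\Gamma_i(x)$ and $C_i$ be the sets of vertices at distance $i$ from $x$ and from $C$, respectively.
For $y\in X$ and $z\in C$, the space $y+z$ equals $y+H$ if $z\subset y+H$, and is one dimension larger otherwise.
The first case occurs for some $z\in C$.
Hence $\partial(y,C)=\dim(y+H)-D=D-1-\dim(y\cap H)$, and $X$ is partitioned into the cells
\begin{equation}\label{eq:cells}
\begin{aligned}
 C_i^-&:=C_i\cap\Gamma_i(x)=\{y\in C_i: x\subset y+H\},\\
 C_i^+&:=C_i\cap\Gamma_{i+1}(x)=\{y\in\Gamma_{i+1}(x): x\cap y\subset H\},
\end{aligned}
\qquad 0\le i\le D-1 .
\end{equation}
They are non-empty because $N\ge 2D$.
Put $e_i^\pm=\hat C_i^\pm$ and $e^\pm_{-1}=e^\pm_D=0$.
Let $\W$ be the $2D$-dimensional span of the $e_i^\pm$.
Note that $e_0^-=\hat x$, and that $\Gamma_i(x)$ and $C_i$ have characteristic vectors
\begin{equation}\label{eq:vw}
 v_i=e^+_{i-1}+e_i^-,\qquad w_i=e_i^-+e_i^+ .
\end{equation}
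Let $G_x$ and $G_H$ be the stabilizers of $x$ and $H$ in $GL(V)$.

\begin{lemma}\label{lem:fixed}
The subspaces of $\mathbb C^X$ fixed by $G_x\cap G_H$, $G_x$, $G_H$ are, respectively,
\[
 \W,\qquad M\hat x=\operatorname{span}\{v_0,\dots,v_D\},\qquad M\hat C=\operatorname{span}\{w_0,\dots,w_{D-1}\}.
\]
\end{lemma}
\begin{proof}
A chain of subspaces and one further subspace $y$ are spanned by subsets of a common basis of $V$.
So the orbit of $y$ under the stabilizer of the chain is determined by the dimensions in which $y$ meets the members of the chain.
The orbits of the three groups are therefore the $C_i^\pm$, the $\Gamma_i(x)$, and the $C_i$.
As $A$ commutes with $GL(V)$, the space $M\hat x$ is fixed by $G_x$.
Its dimension is at least $D+1$, since the support of $A^i\hat x$ reaches distance exactly $i$ from $x$ for $i\le D$.
The same argument applies to $M\hat C$.
\end{proof}

Let $\pi$ and $\widetilde\pi$ be the orthogonal projections of $\W$ onto $M\hat x$ and $M\hat C$.
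By Lemma \ref{lem:fixed} they are given by averaging over $G_x$ and $G_H$.
Moreover, $A$ preserves $\W$ and commutes with both projections.
We clear denominators by setting
\[
 P=\gamma_D\,\pi,\qquad Q=\gamma_n\,\widetilde\pi .
\]

\begin{lemma}\label{lem:PQ}
For $0\le i\le D-1$,
\begin{equation}\label{eq:PQ}
 Pe_i^-=\alpha_iv_i,\qquad Pe_i^+=\gamma_{i+1}v_{i+1},\qquad
 Qe_i^-=\gamma_{i+1}w_i,\qquad Qe_i^+=\beta_{i+1}w_i .
\end{equation}
\end{lemma}
\begin{proof}
The group $G_x$ is transitive on the hyperplanes of $x$.
By \eqref{eq:cells}, $\pi e_i^+$ is supported on $\Gamma_{i+1}(x)$, and its value at a vertex $y$ there is the proportion of hyperplanes of $x$ that contain $x\cap y$.
This is $\gamma_{i+1}/\gamma_D$, because $x\cap y$ has codimension $i+1$ in $x$.

The group $G_H$ is transitive on $C$.
By \eqref{eq:cells}, $\widetilde\pi e_i^-$ is supported on $C_i$, and its value at a vertex $y$ there is the proportion of $z\in C$ with $z\subset y+H$.
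This is $\gamma_{i+1}/\gamma_n$, because $(y+H)/H$ is an $(i+1)$-dimensional subspace of the $n$-dimensional space $V/H$.

The other two formulas follow from $\pi v_i=v_i$ and $\widetilde\pi w_i=w_i$.
\end{proof}

\begin{corollary}\label{cor:PQ}
The following (i), (ii) hold.
\begin{itemize}
\item[(i)] A subspace of $\W$ that is invariant under $P$, $Q$ and contains one of the basis vectors $e_i^\pm$ equals $\W$.
\item[(ii)] For $0\le i\le D-1$ we have $|C_i^-|=\prod_{h=1}^i\alpha_h\beta_h/\gamma_h^2$ and $|C_i^+|=|C_i^-|\,\beta_{i+1}/\gamma_{i+1}$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) The coefficients in \eqref{eq:PQ} are non-zero.
So with any term of the list $e_0^-,e_0^+,e_1^-,\dots,e_{D-1}^+$ the subspace contains the neighboring terms.

(ii) Averaging preserves the sum of the coordinates.
Hence \eqref{eq:PQ} gives $\gamma_i|C_i^-|=\alpha_i|C_{i-1}^+|$ for $i\geq1$, and $\gamma_{i+1}|C_i^+|=\beta_{i+1}|C_i^-|$. Now use $|C_0^-|=1$.
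\end{proof}

Multiplication by $q^{-\partial(x,\cdot)}$ is the sum of the two diagonal operators $K^\pm$ on $\W$ defined by
\[
 K^-e_i^-=q^{-i}e_i^-,\qquad K^+e_i^+=q^{-i-1}e_i^+,\qquad K^-e_i^+=K^+e_i^-=0 .
\]

\begin{lemma}\label{lem:dual}
Put $\widetilde a^*=a^*+b^*\gamma_1/\gamma_n$ and $\widetilde b^*=b^*\gamma_{n-1}/\gamma_n$. On $\W$,
\[
 A^*=b^*(K^++K^-)+a^*,\qquad \widetilde A^*=\widetilde b^*(qK^++K^-)+\widetilde a^* .
\]
Moreover, $\W$ is an irreducible $\mathbf T$-module.
\end{lemma}
\begin{proof}
The first formula is read off from the entries of $E_1$.
For $y\in C_i$, the second count in Lemma \ref{lem:PQ} shows that the mean of $q^{-\partial(y,z)}$ over $z\in C$ is
$(q^{-i}\gamma_{i+1}+q^{-i-1}\beta_{i+1})/\gamma_n=(\gamma_1+\gamma_{n-1}q^{-i})/\gamma_n$.
This gives the second formula.

Thus $\W$ is a $\mathbf T$-module, and its submodules are invariant under $K^\pm$.
Since $K^--K^+$ has $2D$ distinct eigenvalues, every submodule is spanned by some of the $e_i^\pm$.
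Applying the all-ones matrix, we see that a non-zero submodule contains $\hat X$, and so it contains every $e_i^\pm$.
\end{proof}

\section{The confluent Cherednik algebra $\HV$}\label{sec:HV}

We now build the action of $\HV$ from $P$, $Q$ and $K^\pm$.

\begin{definition}[{\cite{Maz}; cf.\ \cite[Definition 7.1]{Lee20}}]
For non-zero scalars $k,k',u$, the $\mathbb C$-algebra $\HV$ is generated by $\cT,\cT',\cU,\cU'$ subject to
\begin{align}
 (\cT-k)(\cT+k^{-1})&=0, & (\cT'-k')(\cT'+k'^{-1})&=0,\label{eq:H1}\\
 q^{1/2}\cT'\cT\cU'&=\cU+u^{-1}, & q^{1/2}\cU\cT'\cT&=\cU'+1,\label{eq:H2}\\
 \cU(\cU+u^{-1})&=0, & \cU'(\cU'+1)&=0.\label{eq:H3}
\end{align}
In $\HV$ we set $\cX=\cT'\cT$ and
\[
 \cA=\cX+\cX^{-1},\qquad \cA^*=qk(q^{-1/2}\cU\cT'+\cT\cU'),\qquad
 \widetilde\cA^*=qk(q^{1/2}\cU\cT'+\cT\cU').
\]
\end{definition}

As in \cite{Lee20}, we take $k=\sqrt{-1}\,q^{-n/2}$, $k'=\sqrt{-1}\,q^{-D/2}$ and $u=q^{D-N/2}$. Then
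\begin{equation}\label{eq:scalars}
 kk'=\tau,\qquad k^{-1}=-kq^n,\qquad k'^{-1}=-k'q^D,\qquad u=-\tau q^{D+1/2},\qquad u^{-1}=-\tau q^{n-1/2}.
\end{equation}

The first lemma holds for any two idempotents, suitably scaled.

\begin{lemma}\label{lem:two}
Let $P,Q$ be operators on a complex vector space with $P^2=\gamma_DP$ and $Q^2=\gamma_nQ$, and put $\cX=\tau(q^D-P)(q^n-Q)$. The following (i)--(iii) hold.
\begin{itemize}
\item[(i)] $(q^D-P)(1+P)=q^D$, \ $(q^n-Q)(1+Q)=q^n$, \ and \ $\cX^{-1}=\tau(1+Q)(1+P)$.
\item[(ii)] The operator $\cA=\cX+\cX^{-1}$ acts as $\tau(q^D+q^n+PQ)$ on the image of $P$, and as $\tau\bigl(q^{D+n}+1-(\gamma_D-P)Q\bigr)$ on the kernel of $P$.
\item[(iii)] $\cA$ commutes with $P$ and $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows by expanding and using $\tau^2q^{D+n}=1$. It yields
\[
 \cA=\tau\bigl(q^{D+n}+1-\gamma_nP-\gamma_DQ+PQ+QP\bigr),
\]
which gives (ii).
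By (ii), $\cA$ preserves the image and the kernel of $P$, so it commutes with $P$.
The displayed expression is symmetric in $(P,D)$ and $(Q,n)$, so $\cA$ also commutes with $Q$.
\end{proof}

\begin{lemma}\label{lem:key}
On $\W$,
\[
 (q^D-P)K^-+K^+(1+P)=1,\qquad K^+(q^n-Q)+q^{-1}(1+Q)K^-=1 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:PQ}, the two left-hand sides multiply $e_i^+$ by $q^{-i-1}(1+\gamma_{i+1})=1$ and by $q^{-i-1}(q^n-\beta_{i+1})=1$, respectively.
They send $e_i^-$ to
\[
 q^{-i}\bigl(q^De_i^--\alpha_iv_i+\alpha_ie_{i-1}^+\bigr)=e_i^-
 \quad\text{and}\quad
 q^{-i-1}\bigl(-\gamma_{i+1}e_i^++e_i^-+\gamma_{i+1}w_i\bigr)=e_i^- .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:module}
The space $\W$ is an $\HV$-module under
\begin{equation}\label{eq:action}
 \cT=k(q^n-Q),\quad \cT'=k'(q^D-P),\quad
 \cU=-u^{-1}K^+(1+P),\quad \cU'=-q^{-1}(1+Q)K^- .
\end{equation}
\end{proposition}
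\begin{proof}
The operator $\cT$ acts as $k$ on the image of $Q$ and as $kq^n=-k^{-1}$ on its kernel, and likewise for $\cT'$ and $P$. This is \eqref{eq:H1}.
The product $\cT'\cT$ is the operator $\cX$ of Lemma \ref{lem:two}.
By \eqref{eq:scalars} and Lemmas \ref{lem:two}(i) and \ref{lem:key},
\[
 q^{1/2}\cX\cU'=u^{-1}(q^D-P)K^-=\cU+u^{-1},\qquad
 q^{1/2}\cU\cX=K^+(q^n-Q)=\cU'+1 .
\]
This is \eqref{eq:H2}.
It shows that both left-hand sides in \eqref{eq:H3} equal $q^{1/2}\cU\cX\cU'$, which is a scalar multiple of $K^+K^-=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.8]{Lee20}}]\label{thm:1}
The $\HV$-module $\W$ is irreducible, and on $\W$,
\[
 A=\tau b\,\cA+a,\qquad A^*=b^*\cA^*+a^*,\qquad \widetilde A^*=\widetilde b^*\widetilde\cA^*+\widetilde a^* .
\]
\end{theorem}
\begin{proof}
We have $Q\hat x=\gamma_1w_0$ and $Pw_0=\gamma_Dv_0+\gamma_1v_1$, where $v_0=\hat x$ and $v_1=A\hat x$.
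So Lemma \ref{lem:two}(ii) gives
\[
 \cA\hat x=\tau\bigl(q^D+q^n+\gamma_1\gamma_D+\gamma_1^2A\bigr)\hat x=(\tau b)^{-1}(A-a)\hat x .
\]
Thus the kernel of $A-\tau b\cA-a$ contains $\hat x$.
It is invariant under $P$ and $Q$, which commute with $A$ and $\cA$.
By Corollary \ref{cor:PQ}(i) it is all of $\W$.

Next, \eqref{eq:scalars} and Lemma \ref{lem:two}(i) give $q^{1/2}k\,\cU\cT'=K^+$ and $qk\,\cT\cU'=K^-$.
The other two identities are now Lemma \ref{lem:dual}.
Finally, a non-zero $\HV$-submodule is invariant under $K^--K^+$, so it contains some $e_i^\pm$. By Corollary \ref{cor:PQ}(i) it equals $\W$.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.10]{Lee20}}]\label{thm:2}
On $\W$,
\[
 \pi=\frac{\cT'+k'^{-1}}{k'+k'^{-1}},\qquad \widetilde\pi=\frac{\cT+k^{-1}}{k+k^{-1}} .
\]
\end{theorem}
\begin{proof}
By \eqref{eq:scalars} and \eqref{eq:action}, the right-hand sides are $P/\gamma_D$ and $Q/\gamma_n$.
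\end{proof}

\begin{remark}
The action \eqref{eq:action} is the one in \cite[Section 7]{Lee20}.
Indeed, $\cT,\cU'$ act on the pair $(e_i^-,e_i^+)$, and $\cT',\cU$ act on the pair $(e_{i-1}^+,e_i^-)$, by the respective matrices
\[
 k\begin{bmatrix}\beta_{i+1}+1&-\beta_{i+1}\\-\gamma_{i+1}&q^{i+1}\end{bmatrix},\quad
 \begin{bmatrix}-1&0\\q^{-i-1}-1&0\end{bmatrix},\quad
 k'\begin{bmatrix}\alpha_i+1&-\alpha_i\\-\gamma_i&q^i\end{bmatrix},\quad
 u^{-1}\begin{bmatrix}-1&1-q^{D-i}\\0&0\end{bmatrix},
\]
where rows and columns belonging to $e_{-1}^+$ or $e_D^-$ are deleted.
These are Lee's blocks $t(i)$, $u'(i)$, $t'(i)$, $u(i)$, except that the arXiv text has $q^{-i-1}$ for the entry $q^{-i-1}-1$.
That is a misprint, because the identities of Theorems \ref{thm:1} and \ref{thm:2} determine all four operators.
\end{remark}

\section{Non-symmetric dual $q$-Hahn polynomials}\label{sec:poly}

In this section we write each $e_i^\pm$ as a Laurent polynomial in $\cX$ applied to $e_0^-$.
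For $i\ge0$ and non-zero $r,s,t$, let
\begin{equation}\label{eq:R}
 R_i(\zeta;r,s,t)=r^{-i}\sum_{j=0}^i\frac{(q^{-i};q)_j\,q^j}{(q;q)_j}\,
 (r\zeta;q)_j\,(r\zeta^{-1};q)_j\,(rsq^j;q)_{i-j}\,(rtq^j;q)_{i-j}.
\end{equation}
This is $r^{-i}(rs;q)_i(rt;q)_i\;{}_3\phi_2(q^{-i},r\zeta,r\zeta^{-1};rs,rt;q,q)$ with the denominators cancelled.
The $R_i$ are monic symmetric Laurent polynomials, and with $R_{-1}=0$ they satisfy
\begin{equation}\label{eq:3term}
\begin{gathered}
 (\zeta+\zeta^{-1})R_i=R_{i+1}+B_iR_i+F_iR_{i-1},\\
 B_i=q^i(r+s+t)+q^{i-1}rst\,(1-q^i-q^{i+1}),\\
 F_i=(1-q^i)(1-rsq^{i-1})(1-rtq^{i-1})(1-stq^{i-1}).
\end{gathered}
\end{equation}
See \cite[Section 14.3]{KLS}, or \cite[Section 3]{KB} with $d=0$.
This is a rational identity in $q,r,s,t$, so it holds for our $q$ and all non-zero $r,s,t$. Put
\[
 h_i=R_i(\zeta;\tau,\tau q^n,\tau q^{D+1}),\qquad
 h_i^\perp=R_i(\zeta;\tau q,\tau q^{n+1},\tau q^{D+1}),\qquad
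 p=\zeta^{-1}(\zeta-\tau)(\zeta-\tau q^n).
\]
For these two families, respectively,
\begin{equation}\label{eq:products}
 (rs,\,rt,\,st,\,rst)=(q^{-D},\,q^{1-n},\,q,\,\tau q)\quad\text{and}\quad(q^{2-D},\,q^{2-n},\,q^2,\,\tau q^3).
\end{equation}
So $h_i$ $(i\le D)$ and $h_i^\perp$ $(i\le D-2)$ are the monic dual $q$-Hahn polynomials of \cite[Proposition 6.1]{Lee20}, and $p$ is the polynomial called $p^\perp$ there.
For $h^\perp_{D-1}$ only the last term of \eqref{eq:R} survives.
Hence $h_{D-1}^\perp=\prod_{j=1}^{D-1}(\zeta+\zeta^{-1}-\tau q^j-\tau^{-1}q^{-j})$, which is also the convention of \cite{Lee20}.

\begin{definition}[cf.\ {\cite[Section 8]{Lee20}}]\label{def:ell}
Put $\ell_{-1}^\pm=0$, and for all $i\ge0$ put
\[
 \ell_i^-=\frac{\alpha_ih_i+\gamma_i\,p\,h_{i-1}^\perp}{\tau^i\gamma_D\,(q;q)_i^2},\qquad
 \ell_i^+=\frac{\gamma_{i+1}\,(h_{i+1}-p\,h_i^\perp)}{\tau^{i+1}\gamma_D\,(q;q)_{i+1}^2}.
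\]
Those with $0\le i\le D-1$ are the \emph{non-symmetric dual $q$-Hahn polynomials}.
\end{definition}

We remove the bound on $i$ from the module as well.
Let $\W_\infty$ be the vector space with basis $\{e_i^\pm\}_{i\ge0}$, and put $e^\pm_{-1}=0$.
Define vectors $v_i,w_i$ and operators $P,Q$ there by \eqref{eq:vw} and \eqref{eq:PQ} for all $i\ge0$, with $v_{-1}=w_{-1}=0$.
Then $Pv_i=\gamma_Dv_i$ and $Qw_i=\gamma_nw_i$, so Lemma \ref{lem:two} applies and provides $\cX^{\pm1}$ and $\cA$ on $\W_\infty$.
Since $\alpha_D=0$, the span of $\{e_i^\pm\}_{i\ge D}$ is invariant under $P$ and $Q$.
The quotient by it is $\W$, with the operators already defined.

\begin{proposition}\label{prop:ell}
In $\W_\infty$ we have $\ell_i^\pm(\cX)e_0^-=e_i^\pm$ for all $i\ge0$.
In particular, in $\W$ we have $\ell_i^\pm(\cX)\hat x=\hat C_i^\pm$ for $0\le i\le D-1$.
\end{proposition}
\begin{proof}
Write $e=e_0^-$ and $z_i=\alpha_{i+1}e_i^+-\gamma_{i+1}e_{i+1}^-$, so that $z_{-1}=0$.
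Then $Pz_i=0$ and
\begin{equation}\label{eq:split}
 \gamma_De_i^-=\alpha_iv_i-z_{i-1},\qquad \gamma_De_i^+=\gamma_{i+1}v_{i+1}+z_i .
\end{equation}
By \eqref{eq:PQ},
\begin{align*}
 Qv_i&=\beta_iw_{i-1}+\gamma_{i+1}w_i, & Pw_i&=\alpha_iv_i+\gamma_{i+1}v_{i+1},\\
 Qz_i&=\alpha_{i+1}\beta_{i+1}w_i-\gamma_{i+1}\gamma_{i+2}w_{i+1}, & (\gamma_D-P)w_i&=z_i-z_{i-1}.
\end{align*}
Hence Lemma \ref{lem:two}(ii) gives
\begin{align*}
 \tau^{-1}\cA v_i&=\gamma_{i+1}^2v_{i+1}+(q^D+q^n+\beta_i\gamma_i+\alpha_i\gamma_{i+1})v_i+\alpha_{i-1}\beta_iv_{i-1},\\
 \tau^{-1}\cA z_i&=\gamma_{i+1}\gamma_{i+2}z_{i+1}+(q^{D+n}+1-\alpha_{i+1}\beta_{i+1}-\gamma_{i+1}\gamma_{i+2})z_i+\alpha_{i+1}\beta_{i+1}z_{i-1}.
\end{align*}
The two middle coefficients expand to
\[
 q^i(2+q^n+q^{D+1}-q^i-q^{i+1})\quad\text{and}\quad q^{i+1}(1+q+q^n+q^D-q^{i+1}-q^{i+2}).
\]
By \eqref{eq:products}, these are the values of $B_i/\tau$ for $h_i$ and $h_i^\perp$, and the corresponding values of $F_i/\tau^2$ are $\gamma_i^2\alpha_{i-1}\beta_i$ and $\gamma_i\gamma_{i+1}\alpha_{i+1}\beta_{i+1}$.
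Comparing with \eqref{eq:3term}, we obtain by induction on $i$
\begin{equation}\label{eq:h}
 h_i(\cX)e=\tau^i(q;q)_i^2\,v_i,\qquad h_i^\perp(\cX)z_0=\tau^i(q;q)_i(q^2;q)_i\,z_i .
\end{equation}
As $Pe=\gamma_De$, we have $\cX e=\tau q^ne-\tau(q^D-P)Qe$ and $q^{-D}\cX^{-1}e=\tau e+\tau Qe$.
Since $p=\zeta-\tau-\tau q^n+q^{-D}\zeta^{-1}$, it follows that $p(\cX)e=-\tau(\gamma_D-P)Qe=-\tau\gamma_1z_0$. Therefore
\begin{equation}\label{eq:ph}
 \gamma_{i+1}\,(p\,h_i^\perp)(\cX)e=-\tau^{i+1}(q;q)_{i+1}^2\,z_i .
\end{equation}
Substituting \eqref{eq:h} and \eqref{eq:ph} into \eqref{eq:split} gives the claim.
\end{proof}

\section{Recurrence and orthogonality relations}\label{sec:rel}

It remains to prove the two theorems on the $\ell_i^\pm$.
The recurrence relations are the factorizations of $\cX$ and $\cX^{-1}$, written in the basis of $\W_\infty$.
Expanding the brackets below gives the four tables in \cite{Lee20}.

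\begin{theorem}[{\cite[Theorem 9.2]{Lee20}}]\label{thm:3}
For all $i\ge0$,
\begin{align*}
 \zeta\ell_i^-&=\tau(\beta_{i+1}+1)\bigl[q^i\ell_i^--\alpha_i\ell_{i-1}^+\bigr]
   -\tau\gamma_{i+1}\bigl[(\alpha_{i+1}+1)\ell_i^+-\gamma_{i+1}\ell_{i+1}^-\bigr],\\
 \zeta\ell_i^+&=-\tau\beta_{i+1}\bigl[q^i\ell_i^--\alpha_i\ell_{i-1}^+\bigr]
   +\tau q^{i+1}\bigl[(\alpha_{i+1}+1)\ell_i^+-\gamma_{i+1}\ell_{i+1}^-\bigr],\\
 \zeta^{-1}\ell_i^-&=\tau\alpha_i\bigl[\beta_i\ell_{i-1}^-+(\beta_i+1)\ell_{i-1}^+\bigr]
   +\tau(\alpha_i+1)\bigl[q^{i+1}\ell_i^-+\gamma_{i+1}\ell_i^+\bigr],\\
 \zeta^{-1}\ell_i^+&=\tau q^{i+1}\bigl[\beta_{i+1}\ell_i^-+(\beta_{i+1}+1)\ell_i^+\bigr]
   +\tau\gamma_{i+1}\bigl[q^{i+2}\ell_{i+1}^-+\gamma_{i+2}\ell_{i+1}^+\bigr].
\end{align*}
The boundary terms that occur for $i=D-1$ are
\[
 \ell_D^-=\frac{p\,h_{D-1}^\perp}{\tau^D(q;q)_D^2},\qquad
 \ell_D^+=\frac{(\tau q^{D+1}-\zeta^{-1})\,p\,h_{D-1}^\perp}{\tau^{D+1}(q;q)_D(q;q)_{D+1}} .
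\]
\end{theorem}
\begin{proof}
By Proposition \ref{prop:ell}, the map $f\mapsto f(\cX)e_0^-$ sends $\mathbb C[\zeta,\zeta^{-1}]$ onto $\W_\infty$.
Its kernel is an ideal of infinite codimension, hence zero.
So we may replace $\zeta$ by $\cX$ and $\ell_j^\pm$ by $e_j^\pm$.
The four relations then result from applying $\cX=\tau(q^D-P)(q^n-Q)$ and $\cX^{-1}=\tau(1+Q)(1+P)$ to $e_i^\pm$ by means of \eqref{eq:PQ}.
In each line the right factor gives the outer coefficients and the left factor gives the brackets.

The formula for $\ell_D^-$ is Definition \ref{def:ell} with $\alpha_D=0$.
The third relation at $i=D$ reads $\zeta^{-1}\ell_D^-=\tau(q^{D+1}\ell_D^-+\gamma_{D+1}\ell_D^+)$, and this gives $\ell_D^+$.
\end{proof}

For the orthogonality relations we return to $\W$. Put
\[
 \lambda_i=\begin{cases}\tau q^i,&0\le i\le D-1,\\ \tau^{-1}q^i,&-D\le i\le-1,\end{cases}
 \qquad
 \rho(\zeta)=\frac{p(\zeta^{-1})}{p(\zeta^{-1})-p(\zeta)}=\frac{(1-\tau\zeta)(1-\tau q^n\zeta)}{(1-q^{-D})(1-\zeta^2)} .
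\]
Since $N\ge2D$, we have $|\lambda_i|<1$ for $i\ge0$ and $|\lambda_i|>1$ for $i<0$.
So the $\lambda_i$ are distinct real numbers, and $\rho_i:=\rho(\lambda_i)$ is defined.
With $m_j$ from \eqref{eq:m}, define the weights
\begin{equation}\label{eq:omega}
 \omega_i=m_{|i|}\,\rho_i\,(q^D-\gamma_D\rho_i),\qquad \omega_j^\vee=-\gamma_D\,m_j\,\rho_j\rho_{-j},
\end{equation}
and, for Laurent polynomials $f,g$, the Hermitian form
\begin{equation}\label{eq:form}
 \langle f,g\rangle_\cL=\sum_{i=-D}^{D-1}f(\lambda_i)\overline{g(\lambda_i)}\,\omega_i
 +\sum_{j=1}^{D-1}\Bigl(f(\lambda_j)\overline{g(\lambda_{-j})}+f(\lambda_{-j})\overline{g(\lambda_j)}\Bigr)\omega_j^\vee .
\end{equation}

\begin{lemma}\label{lem:sym}
For every Laurent polynomial $f$ we have $\pi f(\cX)\hat x=\sum_{i=-D}^{D-1}\rho_if(\lambda_i)\,E_{|i|}\hat x$.
\end{lemma}
\begin{proof}
Write $f=f_0+p\,f_1$, where
\[
 f_1=\frac{f(\zeta)-f(\zeta^{-1})}{p(\zeta)-p(\zeta^{-1})},\qquad
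 f_0=\rho(\zeta)f(\zeta)+\rho(\zeta^{-1})f(\zeta^{-1}).
\]
Both are symmetric Laurent polynomials, because $p(\zeta)-p(\zeta^{-1})=(1-q^{-D})(\zeta-\zeta^{-1})$.
So $f_0(\cX)$ and $f_1(\cX)$ are polynomials in $\cA$, and they commute with $\pi$.
We have $\pi\hat x=\hat x$, and $\pi p(\cX)\hat x=0$ by \eqref{eq:ph} at $i=0$.
By Theorem \ref{thm:1} and \eqref{eq:theta}, $\cA$ multiplies $E_j\hat x$ by $\tau q^j+\tau^{-1}q^{-j}$. Hence
\[
 \pi f(\cX)\hat x=f_0(\cX)\hat x=\sum_{j=0}^Df_0(\tau q^j)E_j\hat x .
\]
This is the stated sum, since $\rho(\tau^{-1})=\rho(\tau q^D)=0$.
\end{proof}

\begin{proposition}\label{prop:isometry}
For all Laurent polynomials $f,g$ we have $\langle f(\cX)\hat x,g(\cX)\hat x\rangle=\langle f,g\rangle_\cL$.
\end{proposition}
\begin{proof}
The operators $1+P$ and $(1+P)\cX=\tau q^D(q^n-Q)$ are self-adjoint.
So the adjoint $\cX^\dagger$ satisfies $\cX^\dagger(1+P)=(1+P)\cX$.
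Let $\bar g$ be $g$ with its coefficients conjugated. Then
\[
 \langle(1+P)f(\cX)\hat x,\,g(\cX)\hat x\rangle=\langle(1+P)(f\bar g)(\cX)\hat x,\,\hat x\rangle
 =q^D\langle\pi(f\bar g)(\cX)\hat x,\,\hat x\rangle .
\]
Subtracting the contribution of $P=\gamma_D\pi$, and using Lemma \ref{lem:sym} and \eqref{eq:m}, we get
\begin{align*}
 \langle f(\cX)\hat x,g(\cX)\hat x\rangle
 &=q^D\langle\pi(f\bar g)(\cX)\hat x,\hat x\rangle-\gamma_D\langle\pi f(\cX)\hat x,\pi g(\cX)\hat x\rangle\\
 &=q^D\sum_im_{|i|}\rho_if(\lambda_i)\overline{g(\lambda_i)}
  -\gamma_D\sum_{|i|=|j|}m_{|i|}\rho_i\rho_jf(\lambda_i)\overline{g(\lambda_j)},
\end{align*}
where $-D\le i,j\le D-1$. By \eqref{eq:omega}, this is \eqref{eq:form}.
\end{proof}

\begin{theorem}[{\cite[Theorem 9.9]{Lee20}}]\label{thm:4}
The $\ell_i^\pm$, $0\le i\le D-1$, form a basis of $\cL=\operatorname{span}\{\zeta^{-D},\dots,\zeta^{D-1}\}$.
For $0\le i,j\le D-1$ and $\sigma,\nu\in\{+,-\}$,
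\[
 \langle\ell_i^\sigma,\ell_j^\nu\rangle_\cL=\delta_{i,j}\,\delta_{\sigma,\nu}\,|C_i^\sigma|,
\]
where
\[
 |C_i^-|=q^{i(i+1)}\prod_{h=1}^i\frac{\gamma_{D-h}\gamma_{N-D+1-h}}{\gamma_h^2},\qquad
 |C_i^+|=q^{(i+1)^2}\frac{\gamma_{N-D}}{\gamma_1}\prod_{h=1}^i\frac{\gamma_{D-h}\gamma_{N-D-h}}{\gamma_h\gamma_{h+1}} .
\]
\end{theorem}
\begin{proof}
By Propositions \ref{prop:ell} and \ref{prop:isometry}, $\langle\ell_i^\sigma,\ell_j^\nu\rangle_\cL=\langle\hat C_i^\sigma,\hat C_j^\nu\rangle$.
The cells are disjoint, and their sizes are given by Corollary \ref{cor:PQ}(ii).
The exponents occurring in $\ell_i^-$ lie in $[-i,i]$.
Those in $\ell_i^+$ lie in $[-i-1,i]$, because $h_{i+1}$ and $p\,h_i^\perp$ are both monic.
So these $2D$ orthogonal polynomials of non-zero norm lie in $\cL$, and they form a basis.
\end{proof}

\begin{remark}
In \cite{Lee20} the weights are defined as inner products of the components of $\hat x$ in the eigenspaces of $\cX$.
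They coincide with \eqref{eq:omega}, for the following reason.
Choose polynomials $g_i$ with $g_i(\lambda_j)=\delta_{i,j}$, and put $\mathbf y_i=g_i(\cX)\hat x$.
By Proposition \ref{prop:isometry}, $f(\cX)\hat x=0$ whenever $f$ vanishes at every $\lambda_j$.
Hence $\cX\mathbf y_i=\lambda_i\mathbf y_i$ and $\sum_i\mathbf y_i=\hat x$.
The same proposition gives $\lVert\mathbf y_i\rVert^2=\omega_i$ and $\langle\mathbf y_j,\mathbf y_{-j}\rangle=\omega_j^\vee$.

The closed forms in \cite[Lemma 9.8]{Lee20} follow by substitution.
We have $\rho_0=\rho_{-D}=1$, so $\omega_0=m_0$ and $\omega_{-D}=m_D$.
For $1\le j\le D-1$ put $\kappa_j=(q^j;q)_{D-j}/(q^n;q)_{D-j}$. Then
\[
 m_j=\frac{q^j\gamma_D\gamma_{N+1-2j}}{\gamma_j\gamma_{N+1-j}}\,\kappa_j,\qquad
 \rho_j=\frac{\gamma_{D-j}\gamma_{N+1-j}}{\gamma_D\gamma_{N+1-2j}},\qquad
 \rho_{-j}=\frac{q^{D-j}\gamma_j\gamma_{n-j}}{\gamma_D\gamma_{N+1-2j}},
\]
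and \eqref{eq:omega} becomes
\begin{gather*}
 \omega_j=\frac{\gamma_{D-j}(q^{N+1}+q^D-q^{D+j}-q^j)}{\gamma_j\gamma_{N+1-2j}}\,\kappa_j,\qquad
 \omega_j^\vee=-\frac{q^D\gamma_{D-j}\gamma_{n-j}}{\gamma_{N+1-2j}}\,\kappa_j,\\
 \omega_{-j}=\frac{q^{D+N+1-2j}\gamma_{n-j}(q^D+1-q^j-q^{j-n})}{\gamma_{N+1-j}\gamma_{N+1-2j}}\,\kappa_j .
\end{gather*}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} J.~Avron, R.~Seiler, B.~Simon, The index of a pair of projections, J. Funct. Anal. 120 (1994) 220--237.

\bibitem{BHK} S.~Bang, A.~Hiraki, J.~H.~Koolen, Delsarte clique graphs, European J. Combin. 28 (2007) 501--516.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, Distance-Regular Graphs, Springer, Berlin, 1989.

\bibitem{CMV} M.~J.~Cantero, L.~Moral, L.~Vel\'azquez, Five-diagonal matrices and zeros of orthogonal polynomials on the unit circle, Linear Algebra Appl. 362 (2003) 29--56.

\bibitem{KLS} R.~Koekoek, P.~A.~Lesky, R.~F.~Swarttouw, Hypergeometric Orthogonal Polynomials and Their $q$-Analogues, Springer, Berlin, 2010.

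\bibitem{KB} T.~H.~Koornwinder, F.~Bouzeffour, Nonsymmetric Askey--Wilson polynomials as vector-valued polynomials, Appl. Anal. 90 (2011) 731--746; arXiv:1006.1140.

\bibitem{Lee13} J.-H.~Lee, $Q$-polynomial distance-regular graphs and a double affine Hecke algebra of rank one, Linear Algebra Appl. 439 (2013) 3184--3240; arXiv:1307.5297.

\bibitem{Lee17} J.-H.~Lee, Nonsymmetric Askey--Wilson polynomials and $Q$-polynomial distance-regular graphs, J. Combin. Theory Ser. A 147 (2017) 75--118; arXiv:1509.04433.

\bibitem{Lee20} J.-H.~Lee, Grassmann graphs, degenerate DAHA, and non-symmetric dual $q$-Hahn polynomials, Linear Algebra Appl. 588 (2020) 160--195; arXiv:1809.08763.

\bibitem{LPS} J.-H.~Lee, J.~Park, I.~Seong, Geometric parameter sequences for $Q$-polynomial distance-regular graphs, arXiv:2610.26522.

\bibitem{LT} J.-H.~Lee, H.~Tanaka, Dual polar graphs, a nil-DAHA of rank one, and non-symmetric dual $q$-Krawtchouk polynomials, SIGMA 14 (2018) 009; arXiv:1709.07825.

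\bibitem{Maz} M.~Mazzocco, Confluences of the Painlev\'e equations, Cherednik algebras and $q$-Askey scheme, Nonlinearity 29 (2016) 2565--2608; arXiv:1307.6140.

\bibitem{NS} M.~Noumi, J.~V.~Stokman, Askey--Wilson polynomials: an affine Hecke algebraic approach, in: Laredo Lectures on Orthogonal Polynomials and Special Functions, Nova Science, 2004; arXiv:math/0001033.

\bibitem{OS} A.~Oblomkov, E.~Stoica, Finite dimensional representations of the double affine Hecke algebra of rank 1, J. Pure Appl. Algebra 213 (2009) 766--771.

\bibitem{PLB} J.~Park, J.-H.~Lee, H.~Baek, On finite-dimensional multiplicity-free irreducible modules for a nil-DAHA of type $(C_1^\vee,C_1)$, arXiv:2608.14299.

\bibitem{TVZ} S.~Tsujimoto, L.~Vinet, A.~Zhedanov, Double affine Hecke algebra of rank 1 and orthogonal polynomials on the unit circle, arXiv:1709.07226.

\end{thebibliography}

\end{document}
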